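\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\K}{{\mathbf K}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\fm}{{\mathfrak m}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Prescribed singularities and monomial bases]{Plane curves with
prescribed singularities via monomial bases of least weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the existence theorem of Greuel, Lossen
and Shustin for plane curves with prescribed singularities. Any topological or
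analytic types of total Milnor number at most $d^2/24$ occur as the only
singularities of an irreducible plane curve of degree $d$. The necessary
$h^1$--vanishing is obtained by choosing polynomial coordinates in which a
zero--dimensional scheme has a monomial basis of least weight, and
differentiating a determinant.
\end{abstract}

\maketitle

\section*{Introduction}

The ground field $\K$ is algebraically closed and has characteristic zero.

Which collections $S_1,\dots,S_n$ of singularity types occur as the full list
of singularities of an irreducible plane curve of degree $d$? For nodes,
Severi \cite{Se} showed that the only restriction is $n\le(d-1)(d-2)/2$. For
arbitrary types, B\'ezout's theorem applied to two polars gives the necessary
condition
$$\sum_{i=1}^n\mu(S_i)\le(d-1)^2$$
on the Milnor numbers. Greuel, Lossen and Shustin \cite[Theorem 1]{GLS} found
the first general sufficient condition of the same order in $d$: topological
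types can be realized whenever $\sum\mu(S_i)\le d^2/392$. Lossen \cite{Lo}
raised the right--hand side to $(d+2)^2/46$. Shustin \cite{Sh} raised it to
$(d^2-2d+3)/9$ and allowed analytic types. See \cite{GS} for a survey.

We give a proof of the following form of the theorem which uses little more
than linear algebra, Taylor's formula and Bertini's theorem.

\begin{theorem}\label{T1}
Let $d\ge1$, and let $S_1,\dots,S_n$ be topological or analytic types of
reduced plane curve singularities. If
$$\sum_{i=1}^n\bigl(\mu(S_i)+1\bigr)\le\frac{d^2}{12}\,,
\qquad\text{in particular if}\qquad
\sum_{i=1}^n\mu(S_i)\le\frac{d^2}{24}\,,$$
then some reduced irreducible curve of degree $d$ in $\P^2$ has precisely $n$
singular points, and their types are $S_1,\dots,S_n$.
\end{theorem}

This contains \cite[Theorem 1]{GLS}. Shustin's constant is better than ours;
the purpose of this paper is the simpler argument.

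For a single singularity we obtain \cite[Theorem 2]{GLS} with the factor $5$
in place of $14$ (the factor in \cite{Sh} is $3$).

\begin{theorem}\label{T2}
Every topological or analytic type $S$ is the type of the only singular point
of a reduced irreducible plane projective curve of degree at most
$5\sqrt{\mu(S)}$.
\end{theorem}

The main step works in any number of variables. As Remark \ref{higher}
explains, it also proves Shustin's conjecture on the least degree of a
polynomial with a given isolated critical point.

\section{Plan of the Proof}

We first recall the two earlier approaches. Both attach to the singularities
zero--dimensional schemes whose length $\ell$ is bounded linearly by the
Milnor numbers. The difficulty is to move such a scheme until it imposes
independent conditions on curves of degree $O(\sqrt\ell)$.

In \cite{GLS} the schemes are defined by resolution trees. The independence is
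proved by Hirschowitz's Horace method \cite{Hi}, through a long induction with
specializations, reductions and extensions. This gives curves with one
singular point, and these are then glued by a variant of Viro's method.

The closest earlier work is \cite{Sh}. There the equation is prescribed modulo
an ideal which determines the analytic type, and the corresponding scheme is
taken generic in its isomorphism class. The degree of a curve containing the
scheme is bounded from below by means of infinitely near points, Puiseux
expansions, the shears $y\mapsto y+\varepsilon x^m$ and B\'ezout's theorem.
The Castelnuovo function and Davis's lemma \cite{Da} then turn this bound into
$h^1$--vanishing.

We keep the outline of \cite{GLS,Sh}, including Shustin's idea of moving the
scheme by coordinate changes, and replace the vanishing argument. There are
three steps.

{\it Step 1}. A singular germ is determined by its class modulo an ideal of
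colength at most $3\mu+3$ (Lemma \ref{local}). This rests on a lemma of
Tougeron \cite{To}, whose short proof we include.

{\it Step 2}. Any subscheme of $\A^2$ of length at most $d^2/4$ imposes
independent conditions in degree $d-2$ after a polynomial automorphism of
$\A^2$ (Proposition \ref{key}). We choose the automorphism so that the
coordinate ring has a monomial basis of least possible weight. Minimality
under the two shears $x\mapsto x+ty$ and $y\mapsto y+tx^2$ shows that a basis
containing a monomial of degree $r$ has more than $r^2/4$ elements.

This step is the new one. It is modelled on the theorem of Galligo \cite{Ga}
and Bayer--Stillman \cite{BS} that generic initial ideals are Borel--fixed,
and on its proof by exterior powers (see \cite[\S15.9]{Ei}). That theorem
concerns linear substitutions. Our observation is that adding one quadratic
substitution gives the square--root bound.

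{\it Step 3}. We interpolate all the germs at once. Bertini's theorem excludes
further singular points, and the curve is irreducible because we make it meet
the line at infinity in a single smooth point (Lemma \ref{curve}).

\section{An Ideal which Determines the Singularity}

Let $\ko=\K[[x,y]]$, with maximal ideal $\fm$. A reduced plane curve
singularity is given by a reduced series $f\in\fm^2$. Its {\bf Jacobian ideal}
is $j(f)=\langle f_x,f_y\rangle\subset\fm$, and its {\bf Milnor number}
$\mu(f)=\dim_\K\ko/j(f)$ is finite and positive.

Two series are {\bf right equivalent} if a $\K$--automorphism of $\ko$ takes
one to the other. They then define isomorphic curve germs, that is, the same
{\bf analytic type}. They also define the same {\bf topological type} (the
embedded resolution tree with its multiplicities), because a coordinate change
lifts to the successive blow--ups.

\begin{lemma}\label{local}
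Let $f$ be as above and $J=j(f)$.
\begin{enumerate}
\item[(i)] $\dim_\K\ko/\fm J^2\le3\mu(f)+3$.
\item[(ii)] {\rm(Tougeron)} Every $g\in f+\fm J^2$ is right equivalent to $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $\ko/J$--module $J/J^2$ is generated by two elements, and the ideal
$J^2$ by three. So the successive quotients of
$\ko\supset J\supset J^2\supset\fm J^2$ have dimensions at most $\mu(f)$,
$2\mu(f)$ and $3$.

(ii) Regard $z=(x,y)$ and $v=(f_x,f_y)$ as columns. Then $g-f=v^TCv$ for a
$2\times2$ matrix $C$ with entries in $\fm$. Taylor's formula reads
$$f(z+h)=f(z)+v^Th+h^TQ(z,h)\,h,$$
where $Q$ is a $2\times2$ matrix of power series in $z$ and $h$. Hence
$f(z+Uv)=g(z)$ for any matrix $U$ with entries in $\fm$ such that
\begin{equation}\label{fixed}
U=C-U^TQ(z,Uv)\,U.
\end{equation}
As a function of $U$, the right--hand side preserves the set of matrices with
entries in $\fm$, and it takes two such matrices congruent modulo $\fm^k$ to
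matrices congruent modulo $\fm^{k+1}$. Iteration from $U=0$ therefore
converges to a solution. The entries of $Uv$ lie in $\fm^2$, so
$z\mapsto z+Uv$ defines an automorphism of $\ko$.
\end{proof}

\section{$h^1$--Vanishing after an Automorphism of the Affine Plane}

Let $R=\K[x,y]$, and let $R_k$ be the space of polynomials of degree at most
$k$. In this section $I\subset R$ is an ideal of finite colength
$\ell=\dim_\K R/I\ge1$. For the scheme $X\subset\A^2\subset\P^2$ defined by
$I$, the condition $h^1(\kj_{X/\P^2}(k))=0$ with $k\ge0$ means that
$R=R_k+I$. We use it only in this form.

\begin{definition}
The {\bf weight} of a monomial is $w(x^iy^j)=i+j\sqrt2$. A monomial is
{\bf standard} for $I$ if it is not congruent modulo $I$ to a linear
combination of monomials of smaller weight. We write $B(I)$ for the set of
standard monomials and $w(I)$ for the sum of their weights.
\end{definition}

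The number $\sqrt2$ is chosen so that distinct monomials have distinct weights
and $w(x)<w(y)<w(x^2)$. Only finitely many weights lie below any given bound.
The next lemma is familiar from the theory of Gr\"obner bases.

\begin{lemma}\label{basis}
{\rm(i)} $B(I)$ is a basis of $R/I$, and every monomial dividing a standard
monomial is standard.

{\rm(ii)} Every other monomial basis of $R/I$ has total weight greater than
$w(I)$.
\end{lemma}

\begin{proof}
(i) By induction on the weight, each monomial is congruent to a combination of
standard monomials of at most the same weight. A non--trivial relation among
standard monomials is impossible, as it would express the heaviest one
involved by lighter ones. If a monomial is congruent to a combination of
lighter ones, then so is each of its monomial multiples.

(ii) List $B(I)=\{b_1,\dots,b_\ell\}$ and a monomial basis
$\{m_1,\dots,m_\ell\}$ by increasing weight. The monomials lighter than $b_k$
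span a subspace of $R/I$ of dimension $k-1$, so they cannot include all of
$m_1,\dots,m_k$. Thus $w(m_k)\ge w(b_k)$ for each $k$, with equality only if
$m_k=b_k$.
\end{proof}

\begin{proposition}\label{key}
If $d\ge2$ and $\ell\le d^2/4$, then $R=R_{d-2}+\varphi(I)$ for some
$\K$--algebra automorphism $\varphi$ of $R$.
\end{proposition}

\begin{proof}
{\it Step 1}. The numbers $w(\varphi(I))$ have the form $i+j\sqrt2$ with
integers $i,j\ge0$, so there is a least one. Replacing $I$ by a suitable
$\varphi(I)$, we assume that it is $w(I)$. It suffices to show that all
monomials in $B=B(I)$ have degree at most $d-2$.

For $g_1,\dots,g_\ell\in R$, let $[g_1,\dots,g_\ell]\in\K$ be the determinant
of their classes in a fixed basis of $R/I$. If $m_1,\dots,m_\ell$ are
monomials of total weight less than $w(I)$, then
\begin{equation}\label{det}
[\psi(m_1),\dots,\psi(m_\ell)]=0\quad\text{for every automorphism $\psi$ of
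$R$.}
\end{equation}
Indeed, otherwise $m_1,\dots,m_\ell$ would be a basis of $R/\psi^{-1}(I)$, and
Lemma \ref{basis} would give $w(\psi^{-1}(I))<w(I)$.

{\it Step 2}. Let $\psi_t$, $t\in\K$, be either of the families of
automorphisms
$$(x,y)\mapsto(x+ty,\,y),\qquad(x,y)\mapsto(x,\,y+tx^2).$$
Its derivative at $t=0$ is $D=y\,\partial_x$ or $D=x^2\partial_y$,
respectively. When $D$ does not kill a monomial, it raises its weight by a
fixed amount $\varepsilon>0$, namely $\sqrt2-1$ or $2-\sqrt2$. We claim:
\begin{center}
{\it if $m$ is a monomial and $Dm=cb$ with $b\in B$ and $0\ne c\in\K$, then
$m\in B$.}
\end{center}
Write $B=\{b,b_2,\dots,b_\ell\}$. The monomials $m,b_2,\dots,b_\ell$ have
total weight $w(I)-\varepsilon$. By (\ref{det}), the polynomial
$[\psi_t(m),\psi_t(b_2),\dots,\psi_t(b_\ell)]$ in $t$ vanishes identically.
Differentiating at $t=0$, we get
$$c\,[b,b_2,\dots,b_\ell]+\sum_{k=2}^{\ell}\,[m,b_2,\dots,Db_k,\dots,b_\ell]
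=0.$$
The first term is non--zero, hence so is some term of the sum. Up to a scalar
factor, the entries of that term form a monomial basis of $R/I$ which contains
$m$ and has total weight $(w(I)-\varepsilon)+\varepsilon=w(I)$. By Lemma
\ref{basis}(ii) this basis is $B$, which proves the claim.

{\it Step 3}. Since the characteristic is zero, the claim gives, for all
$i,j\ge0$,
$$x^iy^{j+1}\in B\ \Longrightarrow\ x^{i+1}y^j\in B,\qquad\quad
x^{i+2}y^j\in B\ \Longrightarrow\ x^iy^{j+1}\in B.$$
Suppose that $B$ contains a monomial of degree $r\ge d-1$. By the first rule
it contains $x^r$, and hence the divisors $1,x,\dots,x^{d-1}$. By the second
rule it then contains every $x^iy^j$ with $i+2j\le d-1$. Counting these
monomials, we find
$$\ell\ \ge\ \sum_{0\le j<d/2}(d-2j)\ =\
\left\lfloor\frac{(d+1)^2}{4}\right\rfloor\ >\ \frac{d^2}{4}\,,$$
contrary to the hypothesis.
\end{proof}

\begin{remark}
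The proof needs only $\ell<\lfloor(d+1)^2/4\rfloor$, and this bound is sharp
for every $d\ge2$. To see this take, as in \cite[Remark 1]{Sh}, two fat
points, here of multiplicities $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$.
Their union has length $\lfloor(d+1)^2/4\rfloor$. Wherever they are placed,
the line joining them cuts out a scheme of length $d$, while $R_{d-2}$
restricts on that line to a space of dimension $d-1$. So Proposition \ref{key}
lowers the coefficient of $\sqrt\ell$ in the general vanishing bound of
\cite{Sh} from $4/\sqrt3$ to its optimal value $2$.
\end{remark}

\section{Existence of Irreducible Curves in a Residue Class}

We use Bertini's theorem in the following form: in characteristic zero, the
general member of a linear system on $\P^2$ is non--singular, as a scheme,
outside the base points \cite[III, Corollary 10.9 and Remark 10.9.2]{Ha}.

\begin{lemma}\label{curve}
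Let $d\ge2$, and let $I\subset R$ be an ideal with finite zero set
$Z\subset\A^2$ such that $R=R_{d-2}+I$. Then every class $f+I$ contains a
polynomial of degree $d$ whose projective curve is reduced, irreducible and
non--singular outside $Z$.
\end{lemma}

\begin{proof}
{\it Step 1}. Choose $G\in R_{d-2}$ such that $F_0=x^d+y^{d-1}+G$ lies in
$f+I$, and put $V=I\cap R_{d-1}$. We show that a general $F\in F_0+V$ has the
required properties. Clearly $F$ has degree $d$ and lies in $f+I$.

Given $p\in\A^2\setminus Z$, take $L\in R_1$ vanishing at $p$ and at no point
of $Z$. By the Nullstellensatz $L$ is invertible modulo $I$, and its inverse
is represented by some $H\in R_{d-2}$. Then $1-LH$ belongs to $V$ and does not
vanish at $p$. Thus the linear system $\P(\K F_0+V)$ has no base point in
$\A^2\setminus Z$. It contains $F_0+V$ as a dense open subset, so by Bertini's
theorem $F$ is non--singular on $\A^2\setminus Z$.

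{\it Step 2}. The coefficient $c$ of $y^{d-1}$ in a general $F$ is non--zero,
since this holds for $F_0$. With $u=0$ as the line at infinity, the
homogenization of $F$ is
$$x^d+c\,uy^{d-1}+(\text{terms divisible by $ux$ or by $u^2$}).$$
The curve therefore meets this line only at $(x:y:u)=(0:1:0)$. It is
non--singular there, as its local equation has linear part $cu$. Every
irreducible factor of the homogenization has a zero on the line at infinity,
and so vanishes at this point. Since the point has multiplicity one, there is
only one factor, and it is not repeated.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
The second inequality in the theorem implies the first because
$\mu(S_i)\ge1$. For $n=0$ take the Fermat curve of degree $d$. Now let
$n\ge1$, so that $d\ge5$.

Choose distinct points $z_1,\dots,z_n\in\A^2$. In the completed local ring
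$(\ko_i,\fm_i)$ of $\A^2$ at $z_i$, choose an equation $f_i$ of type $S_i$.
The ideal $\fm_i\,j(f_i)^2$ has finite colength, so it contains a power of
$\fm_i$. By the Chinese remainder theorem the map
$$R\longrightarrow\prod_{i=1}^n\ko_i/\fm_i\,j(f_i)^2$$
is surjective. Let $I$ be its kernel, and let $f\in R$ map to the class of
$(f_1,\dots,f_n)$. By Lemma \ref{local},
\begin{enumerate}
\item[(a)] $\dim_\K R/I\le3\sum_{i}(\mu(S_i)+1)\le d^2/4$;
\item[(b)] the zero set of $I$ consists of $n$ points, at which every
$F\in f+I$ has singularities of types $S_1,\dots,S_n$, respectively.
\end{enumerate}
Both properties are preserved when an automorphism of $R$ is applied to $f$
and $I$ together. By (a) and Proposition \ref{key}, we may therefore assume
that $R=R_{d-2}+I$. Lemma \ref{curve} gives a reduced irreducible projective
curve of degree $d$ with equation in $f+I$ and with no singular point outside
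the zero set of $I$. By (b), it has exactly the prescribed singularities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\mu=\mu(S)$ and apply Theorem \ref{T1} with
$d=\lceil\sqrt{12(\mu+1)}\,\rceil$. If $\mu=1$, then $d=5$. If $\mu\ge2$, then
$d<\sqrt{18\mu}+1\le7\sqrt{\mu/2}<5\sqrt\mu$.
\end{proof}

\begin{remark}\label{higher}
Let $f\in\fm^2\subset\K[[x_1,\dots,x_N]]$, $N\ge2$, have finite Milnor number
$\mu$. In the introduction of \cite{Sh}, Shustin conjectures that $f$ is right
equivalent to a polynomial of degree at most $a_N\mu^{1/N}$, with $a_N$
depending only on $N$. He proves this for $N=2$ and for germs of type $A_k$.
The argument above gives the general case, as follows.

Lemma \ref{local} holds with the same proof, the colength of $\fm J^2$ now
being
$$\ell\le(N+1)\mu+\binom{N+1}{2}\le\binom{N+2}{2}\mu.$$
Take weights $1=w(x_1)<w(x_2)<\dots<w(x_N)<2$ which are linearly independent
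over $\Q$. Lemma \ref{basis} and Steps 1 and 2 of the proof of Proposition
\ref{key} apply unchanged, with the shears $x_1\mapsto x_1+tx_k$ and
$x_k\mapsto x_k+tx_1^2$ for $k\ge2$. So, after an automorphism, a standard
monomial stays standard when a factor $x_k$ is replaced by $x_1$, or a factor
$x_1^2$ by $x_k$. If $r$ is the largest degree of a standard monomial, then
$x_1^r$ and its divisors are standard, and hence so is every monomial of
degree at most $r/2$. Therefore
$\ell\ge\binom{\lfloor r/2\rfloor+N}{N}>(r/2)^N/N!$. Writing the transformed
class of $f$ in the standard monomials, and translating the point back to the
origin, we obtain a polynomial right equivalent to $f$ of degree at most
$$r<2\,\bigl(\tfrac12(N+2)!\,\mu\bigr)^{1/N}.$$
For $\K=\C$ and convergent $f$ the coordinate change can be taken holomorphic,
since (\ref{fixed}) can then be solved by the implicit function theorem.
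\end{remark}

\end{document}
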